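# Integral formality in motivic Springer theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eberhardt and Stroppel described Springer motives with rational coefficients. Under the same hypotheses, we describe them over $\mathbb Z[1/N]$. We also prove that Springer sheaves are formal over $\mathbb Z_\ell$ and $\mathbb F_\ell$ for every $\ell\nmid N$. We give $N$ explicitly in the main examples. Primes must be excluded in general: we show that formality fails on flag varieties at the torsion primes of the dual root system.

## 1. Introduction

### 1.1. Setting and previous results

Let $k=\overline{\mathbb F}_p$ and let $G$ be a linear algebraic group over $k$. Let $\mu_i:Y_i\to X$ be finitely many proper maps of $G$-varieties, with $Y_i$ smooth and connected of dimension $d_i$. Write $\mu:Y=\bigsqcup Y_i\to X$ and $Z=Y\times_XY$, and replace $X$ by the image of $\mu$. The hypotheses of [ES] are:

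* **(PT)** The rational motive of every fibre $Y_x$, $x\in X(k)$, is a sum of objects $\mathbb Q(n)[2n]$.
* **(FO)** $G$ has finitely many orbits on $X$.

For a ring $\mathbb Z[1/p]\subset\Lambda\subset\mathbb Q$, put $F=\mu_*\Lambda\in \mathrm{DM}_G(X,\Lambda)$ and
$$E=\bigoplus_nE^n,\qquad E^n=\operatorname{Hom}(F,F(n)[2n]).$$
The category $\mathrm{DM}^{Spr}_G(X,\Lambda)$ of Springer motives is the thick subcategory generated by the $F(n)$. For $R\in\{\mathbb Z_\ell,\mathbb F_\ell,\mathbb Q_\ell\}$, let $D^{Spr}_G(X,R)$ be the thick subcategory of equivariant étale complexes generated by $F_R=\mu_*R$.

The main theorem of Eberhardt and Stroppel [ES, Theorem 4.9] assumes (PT) and (FO). It says that $\mathrm{DM}^{Spr}_G(X,\mathbb Q)$ is the category $D^{\mathbb Z}_{\rm perf}(E)$ of perfect complexes of graded $E$-modules, and that $\mathbb Q_\ell$-realisation is a degrading functor. The best related results I know are the following.

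* Eberhardt [Eb] and Landim [La] prove integral versions for *reduced* motives [ESch], in which the motivic cohomology of the base field has been killed. Eberhardt assumes that $[Z/G]$ is cellular; Landim works in the setting above. These theorems do not describe unreduced integral motives, or sheaves over $\mathbb Z_\ell$ or $\mathbb F_\ell$.
* For coefficient fields of characteristic zero, formality of $R\operatorname{End}(F_R)$ is known under purity assumptions [Rid, PV, An].
* Modular formality is known for Bruhat-constructible sheaves on flag varieties, for large $\ell$ [RSW] and then for good $\ell$ [AR]. Bad primes are left open in [AR, Introduction] and [BR, §1.7]. Weidner [We] treats the Borel-equivariant case for large $\ell$, assuming that all integral IC stalks and costalks are torsion-free. Riche [Ric] constructs a degrading functor for perverse sheaves on affine flag varieties.

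### 1.2. New results

The equivalence of [ES] cannot hold verbatim over $\mathbb Z[1/N]$, even for a point, because $\operatorname{Hom}(\Lambda,\Lambda(1)[1])=k^\times\otimes\Lambda\neq0$. We prove that the Tate motives $\mathrm{DTM}(k,\Lambda)$ of the base field account for the entire difference.

Write $\langle1\rangle$ for the grading shift on graded modules, $(1)=\langle1\rangle[-2]$, and $E_R=E\otimes R$. A *degrading functor* is an exact functor $\Phi:D^{\mathbb Z}_{\rm perf}(E_R)\to D^{Spr}_G(X,R)$ with $\Phi(E_R)=F_R$, together with an isomorphism $\Phi\circ(1)\cong\Phi$ inducing bijections
$$\bigoplus_n\operatorname{Hom}(P,P'(n))\xrightarrow{\sim}\operatorname{Hom}(\Phi P,\Phi P').$$

**Theorem A.** *Assume (PT) and (FO). There is an integer $N\ge1$, divisible by $p$, such that the following hold for every ring $\mathbb Z[1/N]\subset\Lambda\subset\mathbb Q$.*

*(a) $E$ is free over $\Lambda$. Let $E^{\rm mot}=\bigoplus_nE^n\otimes\Lambda(-n)[-2n]$, an algebra in $\operatorname{Ind}\mathrm{DTM}(k,\Lambda)$. Then*
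$$\mathrm{DM}^{Spr}_G(X,\Lambda)\simeq\operatorname{Perf}(E^{\rm mot}),$$
*the thick subcategory of right $E^{\rm mot}$-modules generated by the $E^{\rm mot}(n)$. In particular there is a functor $\Psi:D^{\mathbb Z}_{\rm perf}(E)\to\mathrm{DM}^{Spr}_G(X,\Lambda)$ with $\Psi(E\langle n\rangle)=F(n)[2n]$.*

*(b) Let $\ell\neq p$, and let $R\in\{\mathbb Z_\ell,\mathbb F_\ell,\mathbb Q_\ell\}$ be a $\Lambda$-algebra. The dg algebra $R\operatorname{End}(F_R)$ is formal, with cohomology $E_R$, where $E_R^n$ lies in degree $2n$. Hence*
$$D^{Spr}_G(X,R)\simeq\operatorname{Perf}(E_R,d=0).$$
*There is a degrading functor $\Phi$ with $\Phi(-\otimes R)\cong\mathrm{Real}_R\circ\Psi$.*

For $\Lambda=\mathbb Q$ we have $\mathrm{DTM}(k,\mathbb Q)=D^{\mathbb Z}_{\rm perf}(\mathbb Q)$, so Theorem A contains [ES, Theorem 4.9]. (The infinite families allowed there are handled by their finite subfamilies.)

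The main step needs no purity or Tate hypothesis.

**Theorem B.** *Assume only (FO). Descend the data to a finite field, and let $\mathbb F_q$ be an extension of sufficiently divisible degree. For all but finitely many $\ell$, the algebra $\mathcal E=R\operatorname{End}(F_{\mathbb Z_\ell})$ has a Frobenius-equivariant algebra grading $\mathcal E\simeq\bigoplus_{w\in\mathbb Z}\mathcal E_w$ such that all Frobenius eigenvalues on $H^*(\mathcal E_w)\otimes\mathbb Q$ have weight $w$.*

**Theorem C.** *The conclusions of Theorem A hold with the following values of $N$.*

*(i) Take the quiver Hecke or quiver Schur family of [ES, §6] in type $A$ or $\widetilde A$, with $G=\mathrm{GL}(\mathbf d)$. Or take Bott–Samelson resolutions of all Schubert varieties in the flag variety of a reductive group, with $G$ the Borel subgroup. Then one may take*
$$N=p\prod_{1\le m<\dim G}(p^m-1).$$

*(ii) Take the Springer resolution for a connected reductive group $\mathbf G$ of rank $r$ with Weyl group $W$, with $p$ very good and $G=\mathbf G$ or $\mathbf G\times\mathbb G_m$. Then one may take*
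$$N=p\,|W|\prod_{1\le m\le r/2}(p^m-1).$$

No condition on torsion in intersection cohomology occurs in Theorem C.

**Theorem D.** *Let $\mathbf G$ be semisimple, with Borel subgroup $B$. Let $G=U$ be the unipotent radical of $B$, acting on Bott–Samelson resolutions of all Schubert varieties in $X=\mathbf G/B$. Let $\ell\ne p$ be a torsion prime of the dual root system. Then no degrading functor exists over $\mathbb F_\ell$, and $R\operatorname{End}(F_{\mathbb F_\ell})$ is not formal.*

Examples are $\ell=2$ for $G_2$, $\ell=3$ for $F_4$, and $\ell=5$ for $E_8$. Thus the formality theorem of [AR] does not extend to all bad primes.

In Theorem D the stabilisers are connected unipotent and the fibres have affine pavings, so reduced motives are formal with integral coefficients [ESch]. Theorem A is therefore not a formal consequence of the reduced theorems.

**Method.** Deducing formality from Frobenius weights is Deligne's idea. Separating eigenvalues modulo $\ell$ is the method of [RSW] and of Cirici–Horel [CH]. It does not apply directly to $\mathcal E$, which in general has infinitely many weights. We apply it instead to the endomorphism algebra of the stalk functors. By (FO), this algebra controls the whole equivariant derived category. It is connective and has finite-rank cohomology, so only finitely many products of eigenvalues matter.

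## 2. Conventions and standard inputs

All categories carry their stable $\infty$-categorical enhancements, all sheaf functors are derived, and "algebra" means $\mathbb E_1$-algebra. We write $H_i=H^{-i}$ and $O=\mathbb Z_\ell$.

### 2.1. Motives

We use the motives with $\Lambda$-coefficients of [CD1], extended to quotient stacks by the Borel construction [KR]. Let $\kappa$ be $\mathbb F_q$ or $k$. We use the following known facts.

**(M1)** On varieties, the six operations preserve constructible motives and commute with $\ell$-adic realisation. Hom groups between constructible motives commute with localising $\Lambda$ and with the passage from finite fields to their union $k$ [CD1, CD2].

**(M2)** Over $\kappa$,
$$\operatorname{Hom}(\mu_{i*}\Lambda,\mu_{j*}\Lambda(n)[m])=\mathrm{CH}^G_{d_j-n}(Y_i\times_XY_j,\,2n-m)_\Lambda .$$
Realisation induces the cycle map to equivariant Borel–Moore homology. See [KR] and the adjunction computation in [ES, §4.2].

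**(M3)** $H^m(\mathbb F_q,\Lambda(n))$ equals $\Lambda$ for $m=n=0$, equals $\Lambda/(q^n-1)$ for $m=1$ and $n\ge1$, and vanishes otherwise. For $n\geq1$ and $\ell\notin\Lambda^\times$, realisation identifies the $\ell$-part of $H^1$ with $H^1(\mathbb F_q,\mathbb Z_\ell(n))$. This is Quillen's computation combined with the Beilinson–Lichtenbaum theorem; see [Wei, Chapter VI].

**(M4)** The constructible motives over $\mathbb F_q$ with $\mathbb Z[1/p]$-coefficients form the thick subcategory generated by Tate twists of motives of smooth projective varieties $P$ [Bo]. For such $P$, the Frobenius eigenvalues on $H^*(P_k,\mathbb Q_\ell)$ are Weil numbers independent of $\ell$ [De]. The module $H^*(P_k,\mathbb Z_\ell)$ is torsion-free for almost all $\ell$ [Ga].

### 2.2. Endomorphism algebras

Let $\mathcal V=\operatorname{Fun}(B\mathbb Z,D(O))$ be the category of complexes with an automorphism $\phi$, with tensor product over $O$. Geometric Frobenius gives such objects, and it acts on $O(-1)$ by $q$.

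Let $\mathcal T$ be one of $\operatorname{Ind}\mathrm{DTM}(k,\Lambda)$, $\mathcal V$ and $D(R)$. In the last case fix an isomorphism $R(1)\cong R$. Since $\mathbb Z$ is a free group, the invertible object $\mathbf 1(-1)[-2]$ defines a monoidal functor
$$L_{\mathcal T}:D(\Lambda)^{\mathbb Z}\to\mathcal T,\qquad (C^n)_n\mapsto\bigoplus_nC^n\otimes\mathbf 1(-n)[-2n].$$
In the first case, $L_{\mathcal T}E$ is by definition $E^{\rm mot}$.

An object $C$ of a presentable $\mathcal T$-linear category has an endomorphism algebra $\underline{\operatorname{End}}(C)$ in $\mathcal T$ [HA, §4.7.1]. The right adjoint of $L_{\mathcal T}$ takes it to the graded algebra
$$\mathcal A(C)=\big(R\operatorname{Hom}(C,C(n)[2n])\big)_n.$$
Consequently
$$\operatorname{Map}_{\rm Alg}(E,\mathcal A(C))\simeq\operatorname{Map}_{\rm Alg}(L_{\mathcal T}E,\underline{\operatorname{End}}(C)).\tag{2.1}$$
The algebra $\mathcal A(C)$ is functorial for $\Lambda$-linear functors commuting with Tate twists.

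**Lemma 2.1.** *Let $(C_w)$ be a graded algebra in $\mathcal T=D(R)$ or $\mathcal V$, with $C_w$ concentrated in cohomological degree $w$. Then it is equivalent to its cohomology algebra with zero differential, by an equivalence inducing the identity on cohomology.*

*Proof.* The graded objects with $C_w\in\mathcal T^{\le w}$ for all $w$ form the connective part of a t-structure. They include the unit and are closed under tensor products. So algebras whose underlying object lies in the heart are the same as algebras in the ordinary monoidal category given by the heart [HA, §2.2.1]. The two algebras in question define the same algebra there. ∎

## 3. The Steinberg variety

Let $\Gamma$ be a linear algebraic group over $\mathbb F_q$, let $S$ be a $\Gamma$-variety over $\mathbb F_q$, and put $A=\mathrm{CH}^\Gamma_*(S)_\Lambda$. Call $(\Gamma,S)$ *split* if $A$ is free of finite rank in each degree and the natural maps
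$$A\otimes_\Lambda H^{*,*}(\kappa,\Lambda)\to\mathrm{CH}^\Gamma_*(S_\kappa,*)_\Lambda,\qquad A\otimes_\Lambda R\to H^{BM,\Gamma}_*(S_k,R)\tag{3.1}$$
are bijective, for $\kappa=\mathbb F_q,k$ and all $R$ as in Theorem A(b). Splitness is preserved by localising $\Lambda$.

**Lemma 3.1.**

1. *If a closed $\Gamma$-stable subvariety and its complement are split, then so is $(\Gamma,S)$.*
2. *Suppose that $M^c(S)$ is a finite sum of objects $\Lambda(n)[2n]$, that $\Gamma$ has a split maximal torus $T$, and that $|\pi_0\Gamma|\cdot|W(\Gamma^0)|$ is invertible in $\Lambda$. Then $(\Gamma,S)$ is split.*

*Proof.* (1) Cycles on the open part extend to $S$. Hence restriction to the open part is surjective on each target in (3.1), and the localisation sequences are short exact. This includes the sequence for $A$ itself. Apply the five lemma.

(2) The claim is immediate for the trivial group.

For $T=\mathbb G_m^r$, the equivariant theories are computed in any fixed range of degrees by $S\times^T(\mathbb A^m\setminus0)^r$ with $m$ large. Over the standard cells of $(\mathbb P^{m-1})^r$, this variety is a product of $S$ with affine spaces. So $(T,S)$ is split by (1). By homotopy invariance, so is $(B,S)$ for a Borel subgroup $B\supset T$.

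Finally, let $\pi:\Gamma/B\times S\to S$ be the projection, and let $c$ be the top equivariant Chern class of its relative tangent bundle. The operator $\pi_*(c\cap\pi^*(-))$ is multiplication by the unit $\chi(\Gamma/B)=|\pi_0\Gamma|\,|W(\Gamma^0)|$. Thus $A$ and the maps (3.1) for $(\Gamma,S)$ are retracts of those for $(B,S)$. As $\Lambda$ is a principal ideal domain, this proves (2). ∎

From now on, $G_x$ denotes the reduced stabiliser of $x$.

**Corollary 3.2.** *Under (PT) and (FO), the pair $(G,Z)$ is split over $\mathbb F_q$ and $\mathbb Z[1/N]$ whenever $[\mathbb F_q:\mathbb F_p]$ and $N$ are sufficiently divisible.*

*Proof.* Choose orbit representatives $x$. By (M1) we can arrange the following:

* the data and the points $x$ are defined over $\mathbb F_q$;
* each $M(Y_x)$ is a sum of objects $\Lambda(n)[2n]$ over $\mathbb F_q$;
* each $G_x$ satisfies the hypotheses of Lemma 3.1(2).

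Since $Y_x$ is proper, $(G_x,Y_x\times Y_x)$ is split. The map $G\times^{G_x}(Y_x\times Y_x)\to Z|_{Gx}$ is a finite universal homeomorphism. As $p$ is invertible, it induces isomorphisms on all the theories in (3.1). Now apply Lemma 3.1(1). ∎

## 4. Reduction to one prime at a time

In this section $(G,Z)$ is split. Let $\mathcal A_\kappa=\mathcal A(F)$, computed in motives over $\kappa$. By (M2) and splitness, $\mathcal A_\kappa$ is connective with $H^0\mathcal A_\kappa=E$, for both $\kappa=\mathbb F_q$ and $\kappa=k$.

**Proposition 4.1.** *Suppose that the map of graded algebras $\mathcal A_k\to E$ has a section. Then (a) and (b) of Theorem A hold for $\Lambda$ and its localisations. They also hold for every subfamily of $(\mu_i)$.*

*Proof.* The hypotheses are preserved by localising $\Lambda$.

By (2.1), the section gives an algebra map $E^{\rm mot}\to\underline{\operatorname{End}}(F)$. Applying Hom from the compact generators $\Lambda(n)[m]$ gives the first map in (3.1), so it is an equivalence. The functor $P\mapsto P\otimes_{E^{\rm mot}}F$ is therefore fully faithful on the objects $E^{\rm mot}(n)[m]$. Dévissage gives (a), with $\Psi(P)=L_{\mathcal T}(P)\otimes_{E^{\rm mot}}F$.

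Now compose the section with realisation and apply (2.1) for $D(R)$. This gives an algebra map $L_{D(R)}E\to R\operatorname{End}(F_R)$, which is an equivalence by the second map in (3.1). Its source is $(E_R,d=0)$ by Lemma 2.1.

Let $\Phi$ be totalisation of complexes of graded modules, followed by $-\otimes_{(E_R,0)}F_R$. The degrading property holds on shifts and twists of $E_R$, hence everywhere. Compatibility with $\Psi$ holds by construction. This proves (b).

A subfamily corresponds to an idempotent $\epsilon\in E^0$, and its Steinberg variety is open and closed in $Z$, hence split. The functor $\Psi$ sends $\epsilon E$ to the corresponding summand $F'$ of $F$. It therefore induces a section $\epsilon E\epsilon\to\mathcal A(F')$. ∎

For a prime $\ell\notin\Lambda^\times$, regard $F_O$ as a Weil sheaf. Its endomorphism algebra in $\mathcal V$ is $\mathcal E=R\operatorname{End}(F_O)$ with its Frobenius. Let $\mathcal W_\ell$ be the associated graded algebra $\mathcal A(F_O)$, so that
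$$\mathcal W_\ell^n=\operatorname{fib}\big(\phi-1:\mathcal E(n)[2n]\to\mathcal E(n)[2n]\big).$$
By splitness, $\mathcal E$ has no odd cohomology, and $H^{2a}\mathcal E=E^a_O$ with $\phi=q^a$. Hence the only nonzero cohomology of $\tau^{\le0}\mathcal W_\ell^n$ is
$$H_0=E^n_O,\qquad H_{2m-1}=E^{n-m}_O/(q^m-1)\quad(m\ge1).\tag{4.1}$$
Call $\ell$ *admissible* if there is a graded algebra map $E\to\mathcal W_\ell$ inducing the cycle map on $H^0$.

**Proposition 4.2.** *If every prime $\ell\notin\Lambda^\times$ is admissible, then $\mathcal A_k\to E$ has a section.*

*Proof.* Realisation gives a commutative square of graded algebras, with products over $\ell\notin\Lambda^\times$:
$$\begin{array}{ccc}\mathcal A_{\mathbb F_q}&\longrightarrow&\prod_\ell\tau^{\le0}\mathcal W_\ell\\ \downarrow&&\downarrow\\ E&\longrightarrow&\prod_\ell E\otimes\mathbb Z_\ell .\end{array}$$
By splitness and (M3), the higher homology of $\mathcal A^n_{\mathbb F_q}$ consists of the finite groups
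$$H_{2m-1}=E^{n-m}\otimes H^1(\mathbb F_q,\Lambda(m))=E^{n-m}/(q^m-1).$$
Realisation respects products, so by (M3) it maps the $\ell$-parts of these groups isomorphically to the groups in (4.1). The two vertical fibres are thus equivalent, and the square is cartesian.

Each map $E\to\mathcal W_\ell$ factors through $\tau^{\le0}\mathcal W_\ell$. Together with $\mathrm{id}_E$, these maps define a section $E\to\mathcal A_{\mathbb F_q}$. Compose it with $\mathcal A_{\mathbb F_q}\to\mathcal A_k$. ∎

## 5. Proofs of Theorems B and A

Assume (FO). Choose $q$ so that every orbit has a rational representative $x$.

### 5.1. The algebra of stalk functors

Let $a_x:G\to X$ be the orbit map $g\mapsto gx$, and define
$$J=\bigoplus_xa_{x*}O,\qquad\mathcal K=R\operatorname{End}(J),\qquad h(C)=R\operatorname{Hom}(C,J),$$
all in the equivariant category $D^b_G(X,O)$. Since $D^b_G(G,O)=D^b(\mathrm{pt},O)$, adjunction gives
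$$h(C)=\bigoplus_xR\operatorname{Hom}_O(C_x,O).\tag{5.1}$$
In particular, $\mathcal K=h(J)$ is connective.

**Lemma 5.1.** *For all $C,C'\in D^b_G(X,O)$, the map*
$$R\operatorname{Hom}(C,C')\to R\operatorname{Hom}_{\mathcal K}(hC',hC)$$
*is an equivalence.*

*Proof.* This is clear when $C'$ lies in the thick subcategory $\langle J\rangle$.

Suppose $hC'\in D^{\le m}$. Finitely many generators of the $O$-module $H^m(hC')$ define a map $C'\to J^{\oplus s}[m]$. Its fibre $C''$ fits in a triangle
$$\mathcal K^{\oplus s}[-m]\to hC'\to hC''.$$
The first arrow is surjective on $H^m$ and $\mathcal K$ is connective, so $hC''\in D^{\le m-1}$.

Iterating, we obtain for every $n$ a triangle $C'_n\to C'\to J_n$ with $J_n\in\langle J\rangle$ and $hC'_n\in D^{\le-n}$. By (5.1), the stalks of $C'_n$ at the representatives lie in degrees $\ge n$. By equivariance, $C'_n\in D^{\ge n}$.

For fixed $i$ and large $n$, it follows that $\operatorname{Hom}(C,C'_n[i])=0$. Also $\operatorname{Hom}_{\mathcal K}(hC'_n,hC[i])=0$, because $\mathcal K$ is connective and $hC$ is bounded. So in any fixed degree the claim for $C'$ follows from the claim for $J_n$. ∎

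Put $\mathcal M=h(F_O)$. Both $J$ and $F_O$ are defined over $\mathbb F_q$, so $\mathcal M$ is a $(\mathcal K,\mathcal E)$-bimodule in $\mathcal V$. Lemma 5.1 gives an equivalence of algebras in $\mathcal V$:
$$\mathcal E^{\rm op}\simeq R\operatorname{End}_{\mathcal K}(\mathcal M).\tag{5.2}$$

### 5.2. Bounds independent of $\ell$

Fix embeddings $\overline{\mathbb Q}\subset\overline{\mathbb Q}_\ell$. Let $H$ be a finitely generated $O$-module with an automorphism. Its *eigenvalues* are those on $H\otimes\overline{\mathbb Q}_\ell$. Its *residual eigenvalues* are those on $H\otimes\overline{\mathbb F}_\ell$.

The residual eigenvalues correspond to the closed points of the support of $H$ over $O[\phi^{\pm1}]$. So restricting either kind of eigenvalue to a given set defines a Serre subcategory. The residual eigenvalues of $H\otimes H'$ and of $\operatorname{Tor}_1^O(H,H')$ are products of residual eigenvalues of $H$ and $H'$. For $\operatorname{Tor}_1$, this follows by filtering the torsion submodules by powers of $\ell$.

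**Lemma 5.2.** *Suppose $[\mathbb F_q:\mathbb F_p]$ is sufficiently divisible. There are an integer $c\ge1$ and a finite Galois-stable set $\Omega\ni1$ of Weil $q$-numbers such that, for almost all $\ell$ and for $C=\mathcal K,\mathcal M$:*

1. *$H_i(C)$ is finitely generated, and vanishes unless $0\le i\le c$;*
2. *its eigenvalues lie in $\Omega$, and its residual eigenvalues are reductions of elements of $\Omega$;*
3. *the only residual eigenvalue of $H_0(C)$ is $1$.*

*Proof.* By (5.1), $C$ is a finite sum of duals of stalks $(f_*O)_x$, where $f:S\to X$ is either $\mu$ or an orbit map.

The complex $(f_*\mathbb F_\ell)_x$ lies in degrees $[0,2\dim S]$. This gives (1).

By (M1), $(f_*O)_x$ is the realisation of the constructible motive $x^*f_*\mathbb Z[1/p]$ over $\mathbb F_q$, which does not depend on $\ell$. By (M4), these finitely many motives lie in the thick subcategory generated by finitely many twisted motives of smooth projective varieties. Let $\Omega$ consist of $1$, the Frobenius eigenvalues of these generators, and their inverses. Exclude the finitely many $\ell$ for which the cohomology of a generator has torsion. Then (2) holds for the duals of the realised generators, and hence for $C$.

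Finally, $H_0(C)\otimes\mathbb F_\ell$ is dual to a sum of spaces $(R^0f_*\mathbb F_\ell)_x$. Such a space consists of the functions on $\pi_0(S\times_XX_{(x)})$, where $X_{(x)}$ is the strict henselisation. This finite set is independent of $\ell$. Frobenius acts trivially on it once $[\mathbb F_q:\mathbb F_p]$ is sufficiently divisible, which gives (3). ∎

### 5.3. Constructing the grading

Let $\Omega^i$ be the set of products of $i$ elements of $\Omega$, so that $\{1\}=\Omega^0\subset\Omega^1\subset\cdots$. Let $\Omega^i_w\subset\Omega^i$ consist of the elements of weight $w$. The set $\Omega^c$ is finite, so after excluding finitely many further primes we may assume:

$(*)$ Elements of $\Omega^c$ of different weights have different reductions in $\overline{\mathbb F}_\ell$.

**Lemma 5.3.** *The pair $(\mathcal K,\mathcal M)$ is obtained by forgetting the grading from a graded algebra $(\mathcal K_w)$ and a graded module $(\mathcal M_w)$ in $\mathcal V$. Only finitely many pieces are nonzero, and all eigenvalues of $\mathcal K_w$ and $\mathcal M_w$ have weight $w$.*

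*Proof.* Let $\mathcal V_{[0,c]}$ consist of the objects with homology in degrees $0,\dots,c$. It is a monoidal localisation of the connective part of $\mathcal V$, with tensor product $\tau_{\le c}(-\otimes-)$. Algebras and modules in $\mathcal V_{[0,c]}$ are the same as algebras and modules in $\mathcal V$ whose underlying objects lie in $\mathcal V_{[0,c]}$ [HA, §2.2.1]. The same holds for graded objects. Forgetting the grading, $(C_w)\mapsto\bigoplus C_w$, is monoidal for the truncated products.

Define two full subcategories, in both cases requiring finitely generated homology.

* $\mathcal P\subset\mathcal V_{[0,c]}$ consists of the $C$ such that the residual eigenvalues of $H_i(C)$ are reductions of elements of $\Omega^i$, for all $i$.
* $\mathcal Q\subset(\mathcal V_{[0,c]})^{\mathbb Z}$ consists of the $(C_w)$ such that the residual eigenvalues of $H_i(C_w)$ are reductions of elements of $\Omega^i_w$, for all $i$ and $w$.

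Both contain the unit. Both are closed under the truncated product, by the Künneth sequence and the inclusions
$$\Omega^i_v\,\Omega^j_w\subset\Omega^{i+j}_{v+w}\subset\Omega^{i+j+1}_{v+w}.$$
So forgetting the grading is a monoidal functor $\mathcal Q\to\mathcal P$. We claim that it is an equivalence.

By $(*)$, pieces of different weights have disjoint supports over $O[\phi^{\pm1}]$. Hence $R\operatorname{Hom}_{\mathcal V}$ between them vanishes, and the functor is fully faithful.

Now let $C\in\mathcal P$. Since $O$ is henselian, each $H_i(C)$ decomposes according to the closed points of its support. By $(*)$ and Galois stability, each such point comes from $\Omega^i_w$ for a unique $w$. By the same vanishing, the Postnikov extension classes of $C$ respect the resulting decompositions by $w$. So $C$ lies in the essential image, which proves the claim.

A monoidal equivalence induces an equivalence on pairs consisting of an algebra and a module. By Lemma 5.2, $\mathcal K$ and $\mathcal M$ lie in $\mathcal P$, so the pair lifts to $\mathcal Q$.

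Finally, an eigenvalue of $\mathcal K_w$ or $\mathcal M_w$ lies in $\Omega$ and is congruent to an element of $\Omega^c_w$. By $(*)$, it has weight $w$. ∎

**Proof of Theorem B.** Let $(\mathcal E_w)$ be the opposite of the endomorphism algebra of the graded module $(\mathcal M_w)$, formed in $\mathcal V^{\mathbb Z}$. The bar resolution gives
$$\mathcal E_w=\operatorname{Tot}\Big([n]\mapsto R\operatorname{Hom}_O(\mathcal K^{\otimes n}\otimes\mathcal M,\mathcal M)_w\Big).$$
The $n$-th term has finitely generated cohomology, is nonzero for only finitely many $w$, and has eigenvalues of weight $w$. Since $\mathcal K$ and $\mathcal M$ are connective, it contributes only in total degrees $\ge n-c$.

Thus only finitely many terms contribute to any given degree. It follows that the eigenvalues of $\mathcal E_w$ have weight $w$. It also follows that the natural algebra map
$$\bigoplus_w\mathcal E_w\to R\operatorname{End}_{\mathcal K}(\mathcal M)^{\rm op}$$
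is an equivalence. Conclude by (5.2). ∎

**Proof of Theorem A.** Choose $q$ and $N$ so that Corollary 3.2 and Theorem B apply. Enlarge $N$ to include the primes excluded in Theorem B, and put $\Lambda=\mathbb Z[1/N]$.

Let $\ell\nmid N$. By splitness, $H^i(\mathcal E)$ is torsion-free and pure of weight $i$. Its summand $H^i(\mathcal E_w)$ therefore vanishes for $i\ne w$.

The cycle map identifies the cohomology algebras of $L_{\mathcal V}E$ and $\mathcal E$, compatibly with Frobenius. Both algebras have gradings as in Lemma 2.1. So the cycle map lifts to an equivalence $L_{\mathcal V}E\simeq\mathcal E$ of algebras in $\mathcal V$. By (2.1), $\ell$ is admissible. Propositions 4.2 and 4.1 finish the proof. ∎

## 6. Explicit bounds

Assume that $(G,Z)$ is split and $\ell\notin\Lambda^\times$. Let $e$ be the order of $q$ modulo $\ell$. Let $\delta$ be the projective dimension of $E_O$ as a graded module over $E_O^{\rm env}=E_O\otimes_OE_O^{\rm op}$.

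**Lemma 6.1.** *If $\delta\le2e$, then $\ell$ is admissible.*

*Proof.* We lift the identity of $E_O$ through the Postnikov tower of $\mathcal W=\tau^{\le0}\mathcal W_\ell$.

Each map $\tau_{\le n}\mathcal W\to\tau_{\le n-1}\mathcal W$ is a square-zero extension by $H_n(\mathcal W)[n]$ [HA, §7.4.1]. The associative cotangent complex of the flat algebra $E_O$ is $I=\ker(E_O\otimes E_O\to E_O)$ [HA, §7.3.5]. So the obstruction at stage $n\ge1$ lies in the group of graded extensions
$$\operatorname{Ext}^{n+1}_{E_O^{\rm env}}(I,H_n\mathcal W)=\operatorname{Ext}^{n+2}_{E_O^{\rm env}}(E_O,H_n\mathcal W).$$
By (4.1), $H_n\mathcal W=0$ for $0<n<2e-1$. For $n\ge2e-1$ we have $n+2>\delta$. All obstructions therefore vanish, and we pass to the limit. ∎

The next lemma is a bimodule form of a standard argument for affine quasi-hereditary algebras; compare [Kl].

**Lemma 6.2.** *Assume (FO) and the following conditions over $k$:*

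* *all stabilisers are connected;*
* *all fibres of $\mu$ have affine pavings;*
* *every orbit closure $\overline{Gx}$ is the image of some $\mu_i$ that is bijective over $Gx$.*

*If $\ell>\dim G$, then $\delta\le2\dim G$. In particular, $\ell$ is admissible whenever $e\ge\dim G$.*

*Proof.* A prime dividing $|W(G_x)|$ is at most $\dim G_x$. Hence $S_x=H^*(BG_x,O)$ is a polynomial ring on $r_x=\operatorname{rk}G_x$ generators of even degree.

Let $j_x:Gx\to X$ be the inclusion. The cohomology sheaves of $j_x^*F_O$ are constant, free and in even degrees. As $S_x$ is even, $j_x^*F_O$ is a sum of even shifts of the constant sheaf. By Verdier duality, so is $j_x^!F_O$.

It follows that, for summands $C,C'$ of $F_O$, the localisation sequences are short exact. They give a natural filtration of $\operatorname{Hom}^*(C,C')$ with subquotients $\operatorname{Hom}^*(j_x^*C,j_x^!C')$, as in [JMW, §2].

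Consider the left and right $E_O$-modules
$$\Delta_x=\operatorname{Hom}^*(O,j_x^!F_O),\qquad\Delta'_x=\operatorname{Hom}^*(j_x^*F_O,O).$$
Both are free over $S_x$. Choose $\mu_i$ for $Gx$ as in the hypothesis. The filtration shows that the projective module $\operatorname{Hom}^*(\mu_{i*}O,F_O)$ surjects onto $\Delta_x$. The kernel is filtered by shifts of modules $\Delta_y$ with $\dim Gy<\dim Gx$. By induction, $\operatorname{pd}\Delta_x\le\dim Gx$. In the same way, $\operatorname{pd}\Delta'_x\le\dim Gx$.

The bimodule $E_O$ is filtered by the $\Delta_x\otimes_{S_x}\Delta'_x$. The Koszul resolution of the $S_x$-bimodule $S_x$ gives each of these a resolution of length $r_x$ by sums of shifts of $\Delta_x\otimes_O\Delta'_x$. Hence
$$\delta\le\max_x\,(2\dim Gx+r_x)\le2\dim G.$$
For the last assertion, note that $\ell>e$ and apply Lemma 6.1. ∎

**Proof of Theorem C.** Use the split forms over $\mathbb F_p$, and put $\Lambda=\mathbb Z[1/N]$. In case (i), every prime $\le\dim G$ divides $N$, by Fermat's little theorem.

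*Splitness.* For quivers and for the Springer resolution, $Y_i=G\times^{P_i}V_i$, where $P_i$ is parabolic and $V_i$ is a $P_i$-stable subspace of a representation. The $G$-orbits on $G/P_i\times G/P_j$ stratify $Y_i\times_XY_j$ by varieties $G\times^QV'$. Here $V'$ is a vector space, and $Q$ is connected and contains the split maximal torus. The order of $W(Q)$ divides that of $W(G)$, which is invertible in $\Lambda$. So Lemma 3.1 applies.

Fibres of Bott–Samelson maps have affine pavings over $\mathbb F_p$ [dCHL], and the stabilisers in $B$ are connected, split and solvable. So in that case the proof of Corollary 3.2 applies with $q=p$.

*Case (i).* If $\ell\nmid N$, then $e\ge\dim G$. We check the hypotheses of Lemma 6.2. For Bott–Samelson resolutions they follow from the facts just recalled.

For the quiver Schur family, the stabilisers are automorphism groups of modules, hence connected. Condition (FO) and the pavings are given in [ES, §§6.2–6.3]. In type $A$, Reineke's resolutions of orbit closures [Re] belong to the family.

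In type $\widetilde A$, let $\rho$ be a nilpotent representation and let $Y_i$ correspond to the type of the flag $(\ker\rho^j)_j$. Every point $(\rho',V^\bullet)\in Y_i$ satisfies $V^j\subset\ker\rho'^j$. Equality for all $j$ is a nonempty open condition on the irreducible variety $Y_i$. It holds exactly when $\rho'\cong\rho$, because the dimension vectors of these kernels determine a nilpotent representation. So $\mu_i$ has image $\overline{G\rho}$ and is bijective over $G\rho$.

Thus every $\ell\nmid N$ is admissible, and Propositions 4.2 and 4.1 apply. The quiver Hecke family is a subfamily of the quiver Schur family.

*Case (ii).* The variety $Z$ is a union of $|W|$ conormal bundles of dimension $\dim Y$. Each is an affine bundle over the flag variety. Hence $E_O$ is a free right module, on a basis of $E^0_O$, over $S=\mathrm{CH}^*_G(Y)\otimes O$. This is a polynomial ring on $s\le r+1$ generators of degree one. The Koszul complex then shows that the left module $E_O^0=E_O/E_O^{>0}$ has projective dimension at most $s$.

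Moreover $E^0_O\cong O[W]$ [AHJR], and $\ell\nmid|W|$.

Let $K$ be the $s$-th syzygy in a resolution of $E_O$ by graded projective bimodules that are bounded below and of finite rank in each degree. The resolution splits as a complex of right modules. So $K$ is right projective, and $K\otimes_{E_O}E^0_O$ is left projective. Therefore
$$E^0_O\otimes^L_{E_O}K\otimes^L_{E_O}E^0_O$$
is an $O$-free module in homological degree zero. It is thus projective over $O[W\times W]$. By the graded Nakayama lemma, $K$ is a projective bimodule.

So $\delta\le r+1$. If $\ell\nmid N$, then $2e\ge r+1$. Lemma 6.1 and Propositions 4.2 and 4.1 finish the proof. ∎

## 7. Failure of formality: proof of Theorem D

Put $\mathbb F=\mathbb F_\ell$, and let $r$ be the rank of $\mathbf G$. By splitness over $\mathbb Z[1/p]$, we have $E_{\mathbb F}=\operatorname{Hom}^*(F_{\mathbb F},F_{\mathbb F})$.

The category $D^{Spr}_U(X,\mathbb F)$ is the Bruhat-constructible derived category. It is equivalent to its complex analogue, compatibly with standard, costandard and parity objects [BBD, §6.1], [RSW, §7.1].

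Let $D^{\rm mix}$ be the bounded homotopy category of parity complexes [AR]. Write $\{1\}$ for the shift of parity complexes and $\theta=\{-1\}[1]$ for the Tate twist. Let $\mathscr E_w$ be the indecomposable parity sheaves. We use three known results.

1. The endomorphism ring of the indecomposable tilting perverse sheaf $\mathscr T_{w_0}$ with full support is a quotient of a Laurent polynomial ring in $r$ variables. This is part of the Endomorphismensatz of [BR], valid over any field.
2. Koszul duality [AMRW, Theorem 1.2] takes the mixed tilting object $\mathscr T^{\rm mix}_{w_0}$ to the shifted constant sheaf on the dual flag variety $X^\vee$. It gives a ring isomorphism
$$\bigoplus_n\operatorname{Hom}(\mathscr T^{\rm mix}_{w_0},\theta^n\mathscr T^{\rm mix}_{w_0})\cong H^*(X^\vee,\mathbb F).$$
To include $\ell=2$, realise $X$ as the flag variety of a reductive group with connected centre and simply connected derived group. Then the Demazure surjectivity hypothesis of [AMRW] holds over $\mathbb Z$.
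3. For a torsion prime $\ell$ of the dual root system, $H^*(X^\vee,\mathbb F)$ is not generated by $H^2$ [Dem]. Since $\dim H^2=r$, its maximal ideal $\mathfrak m$ satisfies $\dim\mathfrak m/\mathfrak m^2>r$.

Formality would give a degrading functor by totalisation, as in Proposition 4.1. So it suffices to show that no degrading functor exists.

Suppose that $\Phi$ is one. After twisting by a graded automorphism of $E_{\mathbb F}$, we may assume that it induces the identity on $E_{\mathbb F}$. Its source is the homotopy category of even parity complexes. The category $D^{\rm mix}$ is the direct sum of this category and its shift by $\{1\}$.

We extend $\Phi$ to $D^{\rm mix}$ by $\Phi(C\{1\})=\Phi(C)[1]$. Then $\Phi$ is the identity on parity complexes, $\Phi\theta\cong\Phi$, and
$$\bigoplus_n\operatorname{Hom}(C,\theta^nC')\cong\operatorname{Hom}(\Phi C,\Phi C').\tag{7.1}$$

The mixed standard object $\Delta^{\rm mix}_w$ sits in a triangle $\Delta^{\rm mix}_w\to\mathscr E_w\to C$. Here $C$ belongs to the subcategory generated by the $\mathscr E_y\{n\}$ with $y<w$, and $\Delta^{\rm mix}_w$ is left orthogonal to that subcategory.

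By (7.1), $\Phi$ preserves both properties. They characterise extension by zero from the Schubert cell, so $\Phi\Delta^{\rm mix}_w$ is the standard perverse sheaf. Dually, $\Phi$ preserves costandard objects.

Hence $\mathscr T=\Phi\mathscr T^{\rm mix}_{w_0}$ is a tilting perverse sheaf with full support. By (7.1) and result 2,
$$\operatorname{End}(\mathscr T)\cong H^*(X^\vee,\mathbb F).$$
This ring is local, so $\mathscr T\cong\mathscr T_{w_0}$. Result 1 now gives $\dim\mathfrak m/\mathfrak m^2\le r$, which contradicts result 3. ∎
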